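\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\G}{\mathbb{G}(n,d)}
\newcommand{\MG}{\widetilde{\mathbb{G}}(n,d)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Rumor Spreading on Random Regular Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{push model} is one of the most basic randomized broadcasting algorithms. A message starts at one node of a network, and in every round all nodes that have it forward it to a random neighbor. Fountoulakis and Panagiotou showed that on a random $d$-regular graph with $n$ vertices, where $d\ge3$ is fixed, this takes $C_d\ln n+O((\ln\ln n)^2)$ rounds with probability $1-o(1)$, for an explicit constant $C_d$.

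We give a short and elementary proof of their theorem. Its main part follows a single quantity, the number of edges that have not been used yet. It also yields a better error term: the deviation from $C_d\ln n$ is bounded in probability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Push Model on Sparse Networks}

The \emph{push model} spreads a message through a graph $G$ in synchronous rounds. At the start, a single vertex is informed. In a round, each vertex that was informed before that round selects a uniformly random neighbor, independently of all other selections, and informs it. The \emph{broadcast time} $T(G)$ is the number of rounds after which no vertex is left uninformed.

For the complete graph on $n$ vertices, Frieze and Grimmett~\cite{FG} showed that the broadcast time is $(1+o(1))(\log_2n+\ln n)$ with probability $1-o(1)$ (whp.), and Pittel~\cite{Pit} proved that its deviation from $\log_2n+\ln n$ is bounded in probability. The same first-order behavior was later found on Erd\H{o}s--R\'enyi graphs of average degree much larger than $\ln n$~\cite{FHP}, and on almost regular graphs with small spectral expansion~\cite{PPSS}.

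When the degrees are bounded, the constant changes. Let $\G$ be a uniformly random $d$-regular graph on $\{1,\dots,n\}$, where $d\ge3$ is fixed and $dn$ is even, and let the message start at vertex~1. Set
\[
q=2\Big(1-\frac1d\Big),\qquad \rho=\Big(1-\frac1d\Big)^d,\qquad
C_d=\frac1{\ln q}+\frac1{\ln(1/\rho)}.
\]
The main theorem of Fountoulakis and Panagiotou~\cite[Theorem~1]{FP} states that whp.\ $|T(\G)-C_d\ln n|=O((\ln\ln n)^2)$. Earlier, Els\"asser and Sauerwald~\cite{ES} had obtained for all $d$-regular graphs an asymptotic lower bound of the same shape, with $2-1/d$ in place of $q$. Meier and Peter~\cite{MP} gave logarithmic upper bounds for more general degree sequences, and Amini, Draief and Lelarge~\cite{ADL} determined the first-order broadcast time of the asynchronous protocol on $\G$.

\subsection{Our Contribution}

We give a short proof of the theorem of Fountoulakis and Panagiotou, in the following sharper form. The probability refers to both the graph and the protocol.

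\begin{theorem}\label{thm:main}
Let $d\ge3$ be fixed, and let $\omega=\omega(n)\to\infty$ arbitrarily slowly. With probability $1-o(1)$
\[
|T(\G)-C_d\ln n|\le\omega .
\]
\end{theorem}

The choice $\omega=(\ln\ln n)^2$ gives the original statement. We are not aware of an earlier proof of the sharper one.

The proof in~\cite{FP} tracks two quantities in both directions. It counts, for each $i\le d$, the vertices that are informed $i$ times in a round, establishes concentration with a version of Talagrand's inequality for permutations, and then analyzes a two-dimensional recursion. The first and last rounds require separate structural results on $\G$. Here all of this is replaced by two one-sided estimates (Lemmas~\ref{lem:vertices} and~\ref{lem:edges}) and a recursion in one variable. We use no expansion property of the graph. The only results that we quote are Maclaurin's inequality and the basic properties of the configuration model.

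Several ingredients are borrowed. The idea of revealing the graph along with the protocol, and the interpretation of the rates $q$ and $\rho$, come from~\cite{FP}. That the number of unvisited vertices in the configuration model is essentially a function of the number of revealed edges is familiar from work on the giant component by Molloy and Reed~\cite{MR} and Janson and Luczak~\cite{JL}. A similar reduction to one variable is used for epidemics by Volz~\cite{Volz} and Miller~\cite{Mil}. What we add is the observation that this relation, in a one-sided form, suffices to control the synchronous protocol until the very last vertex is informed.

\subsection{The argument in a nutshell}

Let us reveal an edge only when the message is first sent along it, and suppose that a fraction $x^2$ of the edges is still hidden. A given vertex is then uninformed with probability about $x^d$, however many rounds have passed. Hence a fraction of about $1-x^{d-2}$ of the hidden half-edges belongs to informed vertices. Each of those is selected in the next round with probability $1/d$, and an edge stays hidden if neither of its halves is selected. So, one round acts approximately as
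\[
x\ \longmapsto\ x\Big(1-\frac{1-x^{d-2}}{d}\Big).
\]
This map has derivative $q$ at $x=1$ and derivative $1-1/d$ at $x=0$. We begin with $1-x\approx1/n$, and we are done when $nx^d\approx1$. Moving away from~1 thus takes $\ln n/\ln q$ rounds, and getting close enough to~0 takes another $\ln n/\ln(1/\rho)$ rounds. We will make this calculation rigorous as an upper bound. The lower bound is easier, and it holds for every $d$-regular graph.

\section{A concentration inequality}

We will use the following Chernoff bound. That its hypothesis can replace independence goes back to Panconesi and Srinivasan~\cite{PS}; see also~\cite{IK}.

\begin{lemma}\label{lem:chernoff}
Let $Z$ count how many of the events $E_1,\dots,E_m$ occur, and let $\pi\in[0,1]$. Suppose that $\prob(\bigcap_{i\in S}E_i)\le\pi^{|S|}$ for every non-empty $S\subseteq\{1,\dots,m\}$. Then, for any $\sigma\ge\max\{1,m\pi(1-\pi)\}$
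\[
\prob\big(Z\ge m\pi+\sigma^{2/3}\big)\le e^{-\sigma^{1/3}/4}.
\]
\end{lemma}

\begin{proof}
Let $0\le s\le1$. Expanding $e^{sZ}=\prod_i(1+(e^s-1)\mathbf 1_{E_i})$ shows that $\ex(e^{sZ})\le(1-\pi+\pi e^s)^m$. As $e^y\le1+y+y^2$ for $|y|\le1$, we obtain
\[
\ex\big(e^{s(Z-m\pi)}\big)\le\big((1-\pi)e^{-s\pi}+\pi e^{s(1-\pi)}\big)^m
\le\big(1+s^2\pi(1-\pi)\big)^m\le e^{s^2\sigma}.
\]
Now apply Markov's inequality with $s=\sigma^{-1/3}/2$.
\end{proof}

\section{The configuration model and its exposure}

\subsection{The configuration model}

Give each of the $n$ vertices $d$ \emph{clones}, and choose a uniformly random perfect matching of all clones. Its $M:=dn/2$ pairs are the edges of a multigraph $\MG$. Conditional on being simple, $\MG$ is distributed as $\G$, and for fixed $d$ the probability that it is simple is bounded away from zero~\cite[Section~9.1 and Corollary~9.7]{JLR}.

We run the protocol on $\MG$ by letting each informed vertex select one of its $d$ clones uniformly at random and inform the owner of the partner of that clone. On a simple graph this is the push model. Hence, an upper bound on the broadcast time that holds whp.\ for $\MG$ also holds whp.\ for $\G$.

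\subsection{The exposure strategy}

Call a clone \emph{free} if its partner has not been revealed, and \emph{active} if it is free and its owner is informed. In each round, the informed vertices first make their selections. We then go through the selected clones in a fixed order. Whenever the current one is still free, we reveal its partner and declare the owner of the partner informed. Each such revelation is a \emph{step}. We let the rounds continue forever, even when there is nothing left to reveal.

Both ends of a revealed pair belong to informed vertices. So, nothing is lost by skipping the selected clones that are not free, and all clones of an uninformed vertex are free. Moreover, given the history of the process, the matching on the free clones is always uniform.

After $k$ steps there are exactly $X_k:=dn-2k$ free clones. For $0\le k\le M$ we set
\[
x_k:=\sqrt{X_k/(dn)}.
\]
Let $\U_k$ be the set of uninformed vertices right after step $k$, where $\U_0=\{2,\dots,n\}$. If step $k$ never takes place, we set $\U_k=\emptyset$.

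\subsection{Two useful facts}

The first fact concerns the vertices that survive a given number of steps.

\begin{lemma}\label{lem:vertices}
For any $0\le k\le M$ and any non-empty set $S$ of vertices, $\prob(S\subseteq\U_k)\le x_k^{d|S|}$.
\end{lemma}

\begin{proof}
This is trivial for $k=0$. The event $S\subseteq\U_{k+1}$ requires that $S\subseteq\U_k$, that step $k+1$ takes place, and that the partner revealed in it is none of the $d|S|$ clones of $S$. That partner is uniform among $X_k-1$ free clones. So, given the first two conditions, the third has probability
\[
1-\frac{d|S|}{X_k-1}\le1-\frac{d|S|}{X_k}\le\Big(1-\frac2{X_k}\Big)^{d|S|/2}=\Big(\frac{x_{k+1}}{x_k}\Big)^{d|S|},
\]
by Bernoulli's inequality. The claim follows by induction.
\end{proof}

The second fact concerns the edges that survive one round. Its proof uses Maclaurin's inequality~\cite[Theorem~52]{HLP}: if finitely many non-negative numbers $a_c$ have mean $\bar a$, and $J$ is a uniformly random set of $j$ indices, then $\ex(\prod_{c\in J}a_c)\le\bar a^{\,j}$.

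\begin{lemma}\label{lem:edges}
Condition on a history after which a round begins with $X>0$ free clones, at least $P\ge0$ of which are active. Let $X'$ be the number of free clones at the end of the round, and let $\sigma\ge\max\{1,P\}$. Then, with probability at least $1-e^{-\sigma^{1/3}/4}$
\[
X'\le X\Big(1-\frac P{dX}\Big)^2+2\sigma^{2/3}.
\]
\end{lemma}

\begin{proof}
Generate the matching on the free clones by listing them in a uniformly random order and pairing positions $2i-1$ and $2i$. Let $E_i$ be the event that no clone of the $i$th pair is selected in this round. Then $X'/2$ is the number of events $E_i$ that occur.

Put $a_c=1-1/d$ if the free clone $c$ is active, and $a_c=1$ otherwise. These numbers have mean at most $1-P/(dX)$. An informed vertex misses $h$ given clones of its own with probability $1-h/d\le(1-1/d)^h$, and the vertices act independently. So, a fixed set $J$ of free clones contains no selected clone with probability at most $\prod_{c\in J}a_c$. For any set $S$ of indices, the pairs indexed by $S$ form a uniformly random set of $2|S|$ free clones, which is independent of the selections. By Maclaurin's inequality,
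\[
\prob\Big(\bigcap_{i\in S}E_i\Big)\le\pi^{|S|},\qquad\text{where }\pi=\Big(1-\frac P{dX}\Big)^2.
\]
As $\frac X2(1-\pi)\le P/d\le\sigma$, we may apply Lemma~\ref{lem:chernoff} with $m=X/2$.
\end{proof}

\section{Analysis of the Push Protocol}

From now on $n$ is sufficiently large, and implicit constants depend only on $d$. We may assume that $\omega\le\ln\ln n$. Set $L=\lfloor\omega^{1/3}\rfloor$, and let $k^*$ be the least $k$ with $nx_k^d\le1/L$; note that $L<k^*\le M$. We say that a round \emph{starts at} $k$ if exactly $k$ steps were made before it. To prove the upper bound in $\MG$, we count the rounds that start below $L$ and those that start in $[L,k^*)$, and then show that no vertex survives step $k^*$.

\subsection{The Preliminary Phase}

\begin{lemma}\label{lem:prelim}
With probability $1-o(1)$ at most $L^2$ rounds start below $L$.
\end{lemma}

\begin{proof}
Each of the first $L$ steps fails to inform a new vertex with probability at most $dL/(dn-2L)$, so whp.\ none of them fails. In that case a round that starts at $k<L$ begins with $d(k+1)-2k>0$ active clones.

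Any round that begins with an active clone contains a step with conditional probability at least $1/d$. So, the expected number of rounds that start below $L$ and begin with an active clone is at most $dL$. By Markov's inequality, whp.\ there are at most $L^2$ of them.
\end{proof}

\subsection{The Middle Phase}

The number of active clones that we anticipate after $k$ steps is $p_k:=X_k-dnx_k^d=X_k(1-x_k^{d-2})$. As $d\ge3$,
\begin{equation}\label{eq:p}
p_k\ge dnx_k^2(1-x_k)\ge\frac{dn}2x_k^2(1-x_k^2)=\frac{k(M-k)}M\ge\frac{\min\{k,M-k\}}2 .
\end{equation}
If $L\le k<k^*$, then $x_k>(Ln)^{-1/d}$, and so $M-k\ge nx_k^2\ge n^{1/3}L^{-2/3}\ge L$. Thus $p_k\ge L/2\to\infty$ throughout this range, and
\begin{equation}\label{eq:sum}
\sum_{L\le k<k^*}e^{-p_k^{1/3}/4}\le2\sum_{i\ge L}e^{-(i/2)^{1/3}/4}=o(1).
\end{equation}

\begin{lemma}\label{lem:round}
With probability $1-o(1)$ the following holds for all $L\le k<k^*$. If a round starts at $k$ and the next one starts at $k'$, then
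\begin{equation}\label{eq:rec}
x_{k'}\le x_k\Big(1-(1-\eps_k)\frac{1-x_k^{d-2}}d\Big),\qquad\text{where }\eps_k:=3dp_k^{-1/3}\le\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $k$, and write $x$, $X$, $p$ for $x_k$, $X_k$, $p_k$. The bound $\eps_k\le1/2$ holds because $p\ge L/2$. By~\eqref{eq:p} we have $nx^d(1-x^d)\le dnx^2(1-x)\le p$. So, Lemma~\ref{lem:vertices} allows us to apply Lemma~\ref{lem:chernoff} to the $n$ events $\{v\in\U_k\}$, with $\pi=x^d$ and $\sigma=p$. It shows that $|\U_k|\le nx^d+p^{2/3}$, except with probability $e^{-p^{1/3}/4}$. When this bound holds, a round that starts at $k$ begins with
\[
X-d|\U_k|\ge p-dp^{2/3}=:P\ge0
\]
active clones.

Apply Lemma~\ref{lem:edges} with $\sigma=p$ to the first round that starts at $k$, if there is one, and set $\beta=1-P/(dX)\ge1/2$. Except with a further probability of $e^{-p^{1/3}/4}$, we obtain
\[
\frac{x_{k'}}x\le\Big(\beta^2+\frac{2p^{2/3}}X\Big)^{1/2}\le\beta+\frac{2p^{2/3}}X=1-(1-\eps_k)\frac p{dX}.
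\]
This is~\eqref{eq:rec}, since $p/X=1-x^{d-2}$. In particular $k'>k$, so no other round starts at $k$. By~\eqref{eq:sum}, the exceptional probabilities add up to $o(1)$.
\end{proof}

It remains to iterate~\eqref{eq:rec}, which involves no randomness.

\begin{corollary}\label{cor:middle}
With probability $1-o(1)$ at most $C_d\ln n+O(\ln L)$ rounds start in $[L,k^*)$.
\end{corollary}

\begin{proof}
Assume the conclusion of Lemma~\ref{lem:round}. For a round that starts at $k\in[L,k^*)$, write $x$, $x'$, $\eps$ for $x_k$, $x_{k'}$, $\eps_k$. By~\eqref{eq:p} we have $\eps=O((nx^2(1-x))^{-1/3})$.

First consider the $t_1$ rounds with $x>1/2$. Put $w=1-x$ and $w'=1-x'$, and note that $w\ge(1-x^2)/2\ge1/(dn)$. By~\eqref{eq:rec},
\[
\frac{w'}w\ge1+\frac{1-\eps}d\big(x+x^2+\dots+x^{d-2}\big).
\]
The right-hand side is at least $1+\frac1{4d}$, and it equals $q+O(w+\eps)$. Hence
\[
\ln(w'/w)\ge\ln q-O\big(w+(nw)^{-1/3}\big).
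\]
The successive values of $w$ lie in $[\frac1{dn},\frac12]$ and grow by a factor of at least $1+\frac1{4d}$. So the error terms are dominated by two geometric series, and their sum is $O(1)$. Summing over the $t_1$ rounds gives $t_1\ln q\le\ln(dn)+O(1)$.

Next consider the $t_2$ rounds with $x\le1/2$. Here the factor in parentheses in~\eqref{eq:rec} is at most $1-\frac1{4d}$, and it equals $1-\frac1d+O(x+\eps)$. Hence, in all but possibly the last of these rounds we have $x'>0$ and
\[
\ln(x/x')\ge\frac{\ln(1/\rho)}d-O\big(x+(nx^2)^{-1/3}\big).
\]
The successive values of $x$ shrink geometrically and exceed $(Ln)^{-1/d}\ge n^{-1/2}$, so the sum of the error terms is again $O(1)$. Summing over all but the last round gives $(t_2-1)\ln(1/\rho)\le\ln(Ln)+O(1)$. Together, the two bounds yield $t_1+t_2\le C_d\ln n+O(\ln L)$.
\end{proof}

\subsection{The Final Phase}

By Lemma~\ref{lem:prelim} and Corollary~\ref{cor:middle}, whp.\ step $k^*$ takes place within the first $C_d\ln n+O(L^2)$ rounds. By Lemma~\ref{lem:vertices},
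\[
\prob(\U_{k^*}\ne\emptyset)\le nx_{k^*}^d\le1/L=o(1).
\]
So, whp.\ all vertices are informed by then. As $L^2=o(\omega)$, we conclude that whp.\ $T\le C_d\ln n+\omega$ in $\MG$, and therefore also in $\G$.

\subsection{The Lower Bound}

The next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
Let $G$ be any $d$-regular graph on $n$ vertices. With probability $1-o(1)$, uniformly in $G$, we have $T(G)\ge C_d\ln n-\omega$.
\end{lemma}

\begin{proof}
Let $a=\omega/3$, $t=\lfloor\log_qn-a\rfloor$ and $s=\lfloor\log_{1/\rho}n-a\rfloor$. Since $t+s\ge C_d\ln n-\omega$, it suffices to show that whp.\ some vertex is uninformed after $t+s$ rounds.

Let $B_i$ be the number of edges between informed and uninformed vertices after $i$ rounds, so that $B_0=d$. Given the first $i$ rounds, the expected number of vertices that are newly informed in round $i+1$ is at most $B_i/d$. Each of them removes at least one edge from the cut and adds at most $d-1$. Hence $\ex(B_{i+1})\le(1+\frac{d-2}d)\ex(B_i)=q\,\ex(B_i)$, and $\ex(B_i)\le dq^i$. As $q\ge4/3$, the expected number of informed vertices after $t$ rounds is at most
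\[
1+\sum_{i=0}^{t-1}q^i\le3q^t\le3nq^{-a}=o(n).
\]
So, whp.\ at least $n/2$ vertices are uninformed after round $t$. Condition on any such outcome of the first $t$ rounds.

In the next $s$ rounds let \emph{every} vertex select a neighbor, where the selections of uninformed vertices have no effect. Let $Y$ count the vertices that are uninformed after round $t$ and are not selected by anyone in these $s$ rounds. All of them are still uninformed after round $t+s$. A given vertex is never selected with probability $\rho^s$, so $\ex(Y)\ge n\rho^s/2\ge\rho^{-a}/2\to\infty$. For two distinct vertices, the probability that neither is selected is at most $\rho^{2s}$, because in each round a common neighbor misses both with probability $1-2/d\le(1-1/d)^2$. Hence $\mathrm{Var}(Y)\le\ex(Y)$, and by Chebyshev's inequality whp.\ $Y>0$.
\end{proof}

\end{document}
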